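\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ph}{\varphi}
\newcommand{\Fb}{\check{\mathcal{F}}}
\newcommand{\Gpos}{\mathring{\Gamma}}
\newcommand{\croc}[2]{\langle\, #1 \,|\, #2 \,\rangle}

\title{Message-Passing Equilibria and Energy Conservation\\[0.8em]
\large\it A Short Proof of the Correspondence Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

A system of many interacting variables is usually specified by its energy, a sum
$\sum_\alpha h_\alpha(x_\alpha)$ of potentials which each involve a small region $\alpha$.
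Two classical methods estimate the marginals of its Gibbs distribution without summing over
global configurations. The {\it cluster variation method} \cite{Kikuchi} looks for critical
points of a local approximation of free energy. {\it Generalised belief propagation} moves
energy between overlapping regions until their local Gibbs states agree. Yedidia, Freeman and
Weiss \cite{YFW} discovered that the two methods have the same solutions.

Peltre's thesis \cite{phd} gives this correspondence a homological form, and a proof which
allows for vanishing M\"obius numbers. Its main result comes in three parts, theorems
\ref{energy}, \ref{cvm} and \ref{corr} below. Potentials are homologous exactly when they have
the same total energy. Critical points are the consistent beliefs of a homology class. Finally,
these are the stationary states of every {\it faithful} diffusion, belief propagation included.

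Each part has so far had its own machinery. The first is deduced in \cite{gsi19,phd} from the
interaction decomposition theorem \cite{Kellerer,Matus}. The second is obtained from Lagrange
multipliers and M\"obius inversion, also in the more general treatment of Sergeant-Perthuis
\cite{SP}. To account for normalisation, \cite{phd} then uses another M\"obius inversion and a
Hodge decomposition.

We show that all of these tools may be dispensed with. The proof rests on one elementary
statement, lemma \ref{key}, which links three properties of a potential $f$:
\[
f \text{ is a boundary}
\;\;\Rightarrow\;\;
\text{consistent beliefs give } f \text{ zero mean}
\;\;\Rightarrow\;\;
\textstyle\sum_\alpha f_\alpha = 0
\;\;\Rightarrow\;\;
f \text{ is a boundary}.
\]
The first arrow is a summation by parts and the second is an evaluation on Dirac masses. The
third empties the regions one at a time, and constructs the messages while doing so. The two
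outer properties make up theorem \ref{energy}. The middle one is, up to a constant, the
criticality condition of theorem \ref{cvm}. One cycle of implications therefore proves both
theorems, with their normalised variants, and a single inequality then gives theorem \ref{corr}.

Several ingredients are borrowed. Identities (\ref{ipp}) and (\ref{mean}) and the monotonicity
argument (\ref{mono}) are in \cite{phd}, and we prove them again. Viewing messages as
reparametrisations of the energy goes back to \cite{WJW}, where the Bethe free energy is also
compared with a sum of local relative entropies; see \cite{Werner-primal} as well. On graphs,
theorem \ref{energy} is classical \cite{Werner-07}. Freezing variables at reference values is
the usual device in proofs of the Hammersley-Clifford theorem \cite{Besag}. Our contribution is
the reduction of the whole proof to lemma \ref{key}, the direct proof of that lemma on
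hypergraphs, and the use of (\ref{mono}) on normalised beliefs.

\[ *\quad*\quad* \]

Notations and statements are gathered below. Sections 1 to 3 contain the complete proof and
quote no outside result. Section 4 is a complement on the hypothesis of theorem \ref{corr}. It
shows that the {\it canonical} diffusion of \cite{phd}, conjectured in \cite{gsi21} to be
faithful, is not, so that the correspondence does not extend to it.

\bigskip
\begin{center}{\bf Fields and Functionals}\end{center}

Let $\Omega$ be a finite set, with a finite non-empty set of states $E_i$ for each
$i \in \Omega$. As in \cite{phd}, the {\it regions} form a non-empty family
$X \subseteq \mathcal{P}(\Omega)$ closed under intersection. Greek subscripts run over $X$.

\medskip\noindent{\bf Spaces}
\begin{itemize}
\item $A_\alpha$ is the space of real functions on $E_\alpha = \prod_{i \in \alpha} E_i$.
We view $A_\beta \subseteq A_\alpha \subseteq A_\Omega$ for $\beta \subseteq \alpha$.
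\item $A_0 = \prod_\alpha A_\alpha$ is the space of potentials, and $\R_0 \subseteq A_0$ the
subspace of families of constants.
\item $A_1 = \prod_{\alpha \supsetneq \beta} A_\beta$ is the space of currents.
\end{itemize}

\noindent{\bf Operators}
\begin{itemize}
\item The divergence $\delta : A_1 \to A_0$ and the zeta transform $\zeta : A_0 \to A_0$ are:
\[
(\delta\ph)_\beta = \sum_{\alpha \supsetneq \beta} \ph_{\alpha\beta}
 - \sum_{\gamma \subsetneq \beta} \ph_{\beta\gamma}
\qquad\qquad
(\zeta u)_\alpha = \sum_{\beta \subseteq \alpha} u_\beta
\]
Being triangular with unit diagonal, $\zeta$ is a bijection of $A_0$ and of $\R_0$.
\item When $\varnothing \in X$, $\delta'\ph$ denotes $\delta\ph$ with its component on
$\varnothing$ set to zero.
\item The marginal $\Sigma^{\beta\alpha} : A_\alpha \to A_\beta$ sums over the variables in
$\alpha \setminus \beta$.
\item The brackets are
$\croc{w_\alpha}{f_\alpha} = \sum_{x \in E_\alpha} w_\alpha(x) f_\alpha(x)$ and
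$\croc{w}{f} = \sum_\alpha \croc{w_\alpha}{f_\alpha}$.
\end{itemize}

\noindent{\bf Beliefs}
\begin{itemize}
\item $w \in A_0$ is {\it consistent} if $w_\beta = \Sigma^{\beta\alpha} w_\alpha$ whenever
$\beta \subseteq \alpha$.
\item $\Gamma$ is the convex set of consistent families of probability distributions, and
$\Gpos$ the subset of strictly positive ones.
\item For positive $w$, we write $[w]$ for the family obtained by normalising each $w_\alpha$.
\end{itemize}

\noindent{\bf Bethe Free Energy}
\begin{itemize}
\item The M\"obius numbers $c_\alpha$ solve the triangular system
$\sum_{\alpha \supseteq \beta} c_\alpha = 1$, $\beta \in X$.
\item For $q \in \Gamma$ and $H \in A_0$, with $0 \ln 0 = 0$:
\[ \Fb(q, H) = \sum_\alpha c_\alpha \croc{q_\alpha}{H_\alpha + \ln q_\alpha} \]
\item $p$ is {\it critical for} $H$ if $p \in \Gpos$ and, for every $q \in \Gamma$, the
derivative of $\Fb(p + t(q-p), H)$ vanishes at $t = 0$. As $p$ is positive, the directions
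$q - p$ span the tangent space of $\Gamma$.
\end{itemize}

\noindent{\bf Diffusions}
\begin{itemize}
\item A {\it flux} $\Phi : A_0 \to A_1$ defines the diffusion $\dot u = \delta\Phi(u)$.
\item $\Phi$ is {\it faithful} if, for all $u$:\quad
$\delta\Phi(u) = 0 \;\Leftrightarrow\; \e^{-\zeta u}$ is consistent.
\item $\Phi$ is {\it projectively faithful} if, for all $u$:\quad
$\delta\Phi(u) \in \R_0 \;\Leftrightarrow\; [\e^{-\zeta u}]$ is consistent.
\item The {\it standard flux} is $\Phi(u) = J(\e^{-\zeta u})$, where
$J(w)_{\alpha\beta} = \ln w_\beta - \ln \Sigma^{\beta\alpha} w_\alpha$.
\end{itemize}

\bigskip
\begin{center}{\bf Main Theorems}\end{center}

Throughout, $h \in A_0$ is a reference potential and $H = \zeta h$ is the family of its local
hamiltonians. Every $H \in A_0$ is of this form.

\begin{thm}[Total Energy] \label{energy}
A potential $u$ belongs to $h + \delta A_1$ if and only if
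$\sum_\alpha u_\alpha = \sum_\alpha h_\alpha$ in $A_\Omega$.
\end{thm}

\begin{thm}[Critical Points] \label{cvm}
One has $\Fb(q, H + \zeta\delta\ph) = \Fb(q,H)$ for all $q \in \Gamma$ and $\ph \in A_1$.
If $p = [\e^{-\zeta u}]$ is consistent, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $p$ is critical for $H$,
\item[\rm(ii)] $\sum_\alpha (u_\alpha - h_\alpha)$ is a constant function,
\item[\rm(iii)] $u \in h + \delta A_1 + \R_0$.
\end{itemize}
When $\varnothing \in X$ and $u_\varnothing = h_\varnothing$, they are also equivalent to:
\begin{itemize}
\item[\rm(iv)] $u \in h + \delta' A_1$.
\end{itemize}
\end{thm}

Given any $p \in \Gpos$, one may choose $u$ with $\zeta u = -\ln p$. Then (iii) reads
$-\ln p = H + \zeta\delta\ph$ modulo $\R_0$. If $H_\varnothing = 0$, (iv) applies and reads
$-\ln p = H + \zeta\delta'\ph$.

\begin{thm}[Correspondence] \label{corr}
The standard flux is faithful and projectively faithful. Assume moreover that
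$\varnothing \in X$ and $h_\varnothing = 0$, and let $\Phi$ be any flux.
\begin{itemize}
\item[\rm(a)] If $\Phi$ is faithful, then for every $u \in A_0$:
\[ u \in h + \delta' A_1 \;\text{ and }\; \delta'\Phi(u) = 0
\quad\Longleftrightarrow\quad \e^{-\zeta u} \text{ is critical for } H \]
\item[\rm(b)] If $\Phi$ is projectively faithful, then for every $u \in A_0$ with
$u_\varnothing = 0$:
\[ u \in h + \delta' A_1 \;\text{ and }\; \delta'\Phi(u) \in \R_0
\quad\Longleftrightarrow\quad [\e^{-\zeta u}] \text{ is critical for } H \]
\end{itemize}
\end{thm}

In the numbering of \cite{phd}, theorem \ref{energy} is corollary 2.14, theorem \ref{cvm}
gathers 4.22, 4.24 and 4.28, and theorem \ref{corr} gathers 5.13, 5.15 and
5.17--5.19.\footnote{The normalisation $u_\varnothing = 0$ in (b) is left implicit in
\cite[5.15]{phd}. It is forced by the left-hand side, whereas changing $u_\varnothing$ does not
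affect the right-hand side. The flux of \cite[5.19]{phd} differs from the standard one by
constants only, which is irrelevant to projective faithfulness.}

\section{Conservation of Energy}

This section proves the lemma on which everything else relies, and theorem \ref{energy} with it.

Each component $\ph_{\alpha\beta}$ of a current occurs twice in $\delta\ph$, with a plus sign on
$\beta$ and a minus sign on $\alpha$. Hence, for all $w \in A_0$:
\begin{equation} \label{ipp}
\sum_\alpha (\delta\ph)_\alpha = 0
\qquad\text{and}\qquad
\croc{w}{\delta\ph} = \sum_{\alpha \supsetneq \beta}
\croc{w_\beta - \Sigma^{\beta\alpha} w_\alpha}{\ph_{\alpha\beta}}
\end{equation}
We denote by $1_\gamma \in \R_0$ the potential equal to $1$ on the region $\gamma$ and to $0$ on
all others.

\begin{lemma} \label{key}
Given $f \in A_0$, $\kappa \in \R$ and $\gamma \in X$, the following are equivalent:
\begin{itemize}
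\item[\rm(A)] $f \in \delta A_1 + \kappa 1_\gamma$,
\item[\rm(B)] $\croc{q}{f} = \kappa$ for every $q \in \Gamma$,
\item[\rm(C)] $\sum_\alpha f_\alpha(x_\alpha) = \kappa$ for every $x \in E_\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Subtracting $\kappa 1_\gamma$ from $f$, we may assume $\kappa = 0$. Then (A) implies (B) by
(\ref{ipp}). The Dirac masses at the restrictions $x_\alpha$ of a configuration $x$ form an
element of $\Gamma$, so (B) implies (C).

Assume (C), and list the regions $\alpha_1, \alpha_2, \dots$ by non-decreasing cardinality. We
prove (A) by induction on the index $m$ of the last region where $f$ is non-zero, the case
$f = 0$ being clear. Let $\alpha = \alpha_m$, and freeze the variables outside $\alpha$ at
arbitrary values in the identity:
\[ f_\alpha = - \sum_{j < m} f_{\alpha_j} \]
The left-hand side is unchanged. The $j$-th term on the right becomes a function on
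$\alpha \cap \alpha_j$, which is a region strictly contained in $\alpha$. Grouping terms, we get
$f_\alpha = \sum_{\beta \subsetneq \alpha} \ph_{\alpha\beta}$ with
$\ph_{\alpha\beta} \in A_\beta$. Let the other components of $\ph$ be zero. Then
$f + \delta\ph$ vanishes on $\alpha$ and on all later regions, and still satisfies (C) by
(\ref{ipp}). It lies in $\delta A_1$ by induction, hence so does $f$.
\end{proof}

\begin{proof}[Proof of theorem \ref{energy}]
This is the equivalence of (A) and (C) for $f = u - h$ and $\kappa = 0$.
\end{proof}

\section{Critical Points}

Around a consistent belief, the Bethe free energy is an affine function up to terms of second
order. Criticality asks this affine function to be constant on $\Gamma$, which is condition (B).

\begin{proof}[Proof of theorem \ref{cvm}]
For $q \in \Gamma$ and $f \in A_0$, consistency and the definition of $c$ give:
\begin{equation} \label{mean}
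\sum_\alpha c_\alpha \croc{q_\alpha}{(\zeta f)_\alpha}
= \sum_\beta \croc{q_\beta}{f_\beta} \sum_{\alpha \supseteq \beta} c_\alpha
= \croc{q}{f}
\end{equation}
Adding $\zeta\delta\ph$ to $H$ therefore adds $\croc{q}{\delta\ph} = 0$ to $\Fb(q,H)$, which is
the first assertion.

Now let $f = u - h$. As $H = -\zeta f - \ln p$ modulo $\R_0$, equation (\ref{mean}) gives, up to
a constant independent of $q \in \Gamma$:
\begin{equation} \label{KL}
\Fb(q,H) = -\croc{q}{f} + \sum_\alpha c_\alpha \croc{q_\alpha}{\ln (q_\alpha / p_\alpha)}
\end{equation}
At $p$ and in the direction $q - p$, each relative entropy on the right has derivative
$\croc{q_\alpha - p_\alpha}{1} = 0$. Hence $p$ is critical if and only if $\croc{q}{f}$ is
constant on $\Gamma$. By lemma \ref{key}, this is equivalent to (ii).

The lemma also turns (ii) into $f = \delta\ph + \kappa 1_\gamma$, which gives (iii). If
$f_\varnothing = 0$, the choice $\gamma = \varnothing$ gives $f = \delta'\ph$, which is (iv).
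Conversely, (iv) implies (iii), and (iii) implies (ii) by (\ref{ipp}).\footnote{Closure under
intersection serves only in the step (C) $\Rightarrow$ (A). For an arbitrary hypergraph, the
tangent space of $\Gamma$ is the annihilator of $\delta A_1 + \R_0$ by (\ref{ipp}). Equation
(\ref{KL}) and linear duality then still give (i) $\Leftrightarrow$ (iii), and with it
corollary \ref{bp}.}
\end{proof}

\section{Diffusions and Belief Propagation}

It remains to relate stationarity with consistency. One inequality does so for both normalised
and unnormalised beliefs. We then translate the result into the language of messages.

\subsection{Correspondence}

\begin{proof}[Proof of theorem \ref{corr}]
For every positive $w \in A_0$, equation (\ref{ipp}) gives:
\begin{equation} \label{mono}
\croc{w}{\delta J(w)} = \sum_{\alpha \supsetneq \beta}
\croc{w_\beta - \Sigma^{\beta\alpha} w_\alpha}{\ln w_\beta - \ln \Sigma^{\beta\alpha} w_\alpha}
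\end{equation}
This is a sum of terms $(a - b)(\ln a - \ln b) \geq 0$. It vanishes only if $w$ is consistent,
in which case $J(w) = 0$. Taking $w = \e^{-\zeta u}$ shows that the standard flux is faithful.

Let $p = [w]$. The components of $J(w) - J(p)$ are constants, so $\delta J(w) \in \R_0$ if and
only if $\delta J(p) \in \R_0$. The latter holds when $p$ is consistent. Conversely, if it holds,
then since each $p_\alpha$ has mass one:
\[ \croc{p}{\delta J(p)} = \sum_\alpha \big(\delta J(p)\big)_\alpha = 0 \]
and $p$ is consistent by (\ref{mono}). The standard flux is thus projectively faithful.

For (b), $\delta'\Phi(u) \in \R_0$ is equivalent to $\delta\Phi(u) \in \R_0$, hence to the
consistency of $p$. The claim is then the equivalence of (i) and (iv) in theorem \ref{cvm}.

For (a), both sides force $u_\varnothing = 0$, that is $w_\varnothing = 1$. As the components of
$\delta\Phi(u)$ sum to zero, $\delta'\Phi(u) = 0$ is equivalent to $\delta\Phi(u) = 0$, hence to
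the consistency of $w$. A consistent $w$ with $w_\varnothing = 1$ is normalised, so that
$w = p$, and we conclude again by (i) $\Leftrightarrow$ (iv).
\end{proof}

\subsection{Belief Propagation}

Given a time step $\lambda > 0$, usually $\lambda = 1$, the algorithm computes beliefs from
positive messages $m_{\alpha\beta} \in A_\beta$ and updates the messages by:
\begin{equation} \label{gbp}
q_\alpha = \bigg[\, \e^{-H_\alpha}
\prod_{\omega \not\subseteq \alpha} \; \prod_{\beta \subseteq \alpha \cap \omega}
m_{\omega\beta} \bigg]
\qquad\qquad
m_{\alpha\beta} \leftarrow m_{\alpha\beta}
\bigg( \frac{\Sigma^{\beta\alpha} q_\alpha}{q_\beta} \bigg)^{\lambda}
\end{equation}

\begin{cor} \label{bp}
The critical points for $H$ are exactly the beliefs which derive from some messages by
(\ref{gbp}) and are left unchanged by the update.
\end{cor}

\begin{proof}
Let $\ph = -\ln m$. The currents between subregions of $\alpha$ cancel in
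$(\zeta\delta\ph)_\alpha$, so that $q = [\e^{-\zeta(h + \delta\ph)}]$. The update adds
$\lambda J(q)$ to $\ph$. It therefore fixes $q$ if and only if $\delta J(q) \in \R_0$, which
means that $q$ is consistent by projective faithfulness. The claim is now
(i) $\Leftrightarrow$ (iii) in theorem \ref{cvm}.
\end{proof}

\section{Canonical Diffusion}

The proof of the main theorems is complete, and this last section concerns their scope. Besides
the standard flux, \cite{phd} introduces a {\it canonical flux} $\phi$, by applying a M\"obius
inversion in degree one to $J(\e^{-\zeta u})$. Its faithfulness is left open there, and
conjectured in \cite{gsi21,Peltre-23}. We give a counterexample.

We only quote the explicit form of this diffusion \cite[theorem 5.31]{phd}. With $U = \zeta u$
and $w = \e^{-U}$, the equation $\dot u = \delta\phi(u)$ reads:
\begin{equation} \label{canon}
\dot U_\alpha = \ln w_\alpha - \ln B(w)_\alpha
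\qquad\text{where}\qquad
B(w)_\alpha = \prod_{\omega} \big( \Sigma^{\alpha \cap \omega,\, \omega}\, w_\omega \big)^{c_\omega}
\end{equation}

\begin{prop}
Let $X$ consist of the subsets of at most three elements of a set of six binary variables. The
canonical diffusion has stationary states with inconsistent beliefs, and such states accumulate
at a consistent one.\footnote{The second assertion contradicts the local faithfulness stated in
\cite[5.37]{phd} and \cite[proposition 31]{Peltre-23}. The argument of \cite{phd} identifies the
conditional expectations of an observable on $\omega$ given $\alpha$ and given
$\alpha \cap \omega$, and these differ in general.}
\end{prop}

\begin{proof}
It is enough to solve $B(w)_\alpha = \kappa_\alpha w_\alpha$ with positive constants
$\kappa_\alpha$. Indeed $\dot U = \zeta\delta\phi$, so (\ref{mean}) on Dirac masses and
(\ref{ipp}) give $\sum_\alpha c_\alpha \dot U_\alpha = 0$, that is
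$\prod_\alpha \kappa_\alpha^{c_\alpha} = 1$. It follows that $B(\kappa w) = B(w) = \kappa w$, and
$\kappa w$ is stationary with the same beliefs as $w$.

Take $E_i = \{0,1\}$, and describe a symmetric function of binary variables by listing its
values according to the number of ones. Given $s > 0$ and $y > 11$, consider the following
function of three variables and its successive marginals:
\[ T_{ijk} = (y - 11,\, 11,\, 1,\, 1) \qquad T_{ij} = (y,\, 12,\, 2) \qquad
T_i = (y + 12,\, 14) \qquad T_\varnothing = y + 26 \]
Letting $z_i = s^{x_i}$, we define:
\[ w_{ijk} = T_{ijk} \qquad w_{ij} = T_{ij}\, z_i^3 z_j^3 \qquad
w_i = T_i\, z_i^6 \qquad w_\varnothing = T_\varnothing \]
The marginal of $w_{ij}$ on $i$ is $(y + 12 s^3,\; 12 s^3 + 2 s^6)$. It is proportional to
$T_i z_i^2$ if and only if $s(6 + s^3)(y + 12) = 7(y + 12 s^3)$, which holds for the choice:
\[ y = \frac{12\, s\, (6 + 6s - s^2)}{s^3 + s^2 + s + 7} \]
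This equals $66/5$ at $s = 1$ and $16$ at $s = 2$, so $y > 11$ near both values.

The M\"obius numbers of triples, pairs and vertices are $1$, $-3$ and $6$. We compute
$B(w)_\alpha$ up to a constant factor for $|\alpha| = r \geq 1$, by sorting the regions $\omega$
according to $\alpha \cap \omega$.
\begin{itemize}
\item Regions disjoint from $\alpha$ contribute constants.
\item A vertex $i \in \alpha$ is cut out by $\binom{6-r}{2}$ triples, $6 - r$ pairs and itself.
These contribute $T_i^{\binom{6-r}{2}} (T_i z_i^2)^{-3(6-r)} (T_i z_i^6)^6$, which is
$T_i z_i^6$, $z_i^{12}$ and $z_i^{18}$ for $r = 1, 2, 3$ respectively.
\item A pair $ij \subseteq \alpha$ is cut out by $6 - r$ triples and itself. These contribute
$T_{ij}^{3-r} (z_i z_j)^{-9}$.
\item When $r = 3$, the triple $\alpha$ itself contributes $T_{ijk}$.
\end{itemize}
Multiplying, we find $T_i z_i^6$ for $r = 1$, $T_{ij} (z_i z_j)^3$ for $r = 2$ and $T_{ijk}$ for
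$r = 3$. Hence each $B(w)_\alpha$ is proportional to $w_\alpha$.

For $s \neq 1$ the beliefs are inconsistent, as $w_i$ is not proportional to the marginal $T_i$
of $w_{ijk}$. At $s = 1$, $w$ is consistent, so that $J(w)$ and $\phi$ vanish and $\kappa = 1$.
As $\kappa w$ depends continuously on $s$, letting $s \to 1$ gives the second assertion.
\end{proof}

At $s = 2$, the beliefs on triples, pairs and vertices are proportional to $(5,11,1,1)$,
$(1,6,8)$ and $(1,32)$. They give a variable the value $1$ with probabilities $1/3$, $2/3$ and
$32/33$ respectively, and yet the canonical diffusion leaves them at rest.

\end{document}
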